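\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\trD}{{\rm tr}\,D}

\begin{document}

\title{The Universal Irreversibility Curve of Normal Quantum Diffusion with Dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamada and Ikeda observed numerically that the time-reversal characteristics of several diffusive quantum maps fall on one curve. We derive the curve ${\cal R}=2[1-(1-e^{-z})/z]$, where $z=(2\pi\eta/\eta_{th})^2$ is the squared perturbation strength in quantum units. It is proved for quantum maps in any dimension, with an arbitrary stationary ergodic potential and arbitrarily weak dephasing. We also find the shape of the wavepacket during the whole reversed motion, for a typical single sample, and prove universality for any finite number of reversals. Normal diffusion alone does not imply these laws.
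\end{abstract}

\maketitle

{\it Introduction:}
Since Loschmidt, irreversibility has been understood as a question of how accurately a motion must be reversed in order to undo it. In classical chaos the accuracy needed grows exponentially with time. Quantum motion is much more tolerant, even when it diffuses \cite{shep,peres}.

Yamada and Ikeda \cite{YI1,YI2} measured this tolerance by the mean square displacement (MSD) that remains after a perturbed reversal. For four diffusive maps their numerical data collapse on a common curve, once the perturbation is expressed in a unit $\eta_{th}$. They did not give a formula for the curve, and their scaling law for the reversed motion rests on a stationarity hypothesis. Related work connects the threshold with the fidelity \cite{sokolov}, and reports a non-Gaussian echo profile in the kicked rotor \cite{hamazaki}.

On the rigorous side, diffusion of the noise-averaged state is known for many models \cite{KS,schenker,ahlbrecht}. Such results do not determine the echo, which uses the same noise twice and is of fourth order in the propagator. Higher-order correlations have been studied for a random hopping model, the quantum symmetric exclusion process, where they are described by free probability \cite{HB,bernard}. Strong-noise expansions and numerics indicate that dephased chains behave in the same way \cite{costa}.

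In this letter we compute the universal curve and prove its universality. The proof covers the Haken map of Ref.~\cite{YI1} as it stands, and the other maps after an arbitrarily weak dephasing is added. It needs no expansion in the noise or in the potential.

{\it Method:}
A particle on $\Z^d$, with position operator $x$, starts in the state $|0\rangle$ and evolves by unitaries $U_1,U_2,\dots$. Put
\[
V_t=U_t\cdots U_1,\qquad x(t)=V_t^*xV_t,\qquad a_k(t)=e^{ik\cdot x(t)} .
\]
At time $T$ the shift $e^{ik\cdot x}$ is applied, with $k=\eta/\hbar$. Then the last $\tau\le T$ steps are undone. The resulting state is
\begin{equation}\label{state}
V_{T-\tau}\,a_k(T)|0\rangle .
\end{equation}
Let $M_k(T+\tau)$ be the expectation of $|x|^2$ in this state, and $M(t)$ the forward MSD. Writing $\E$ for the sample average, the time-reversal characteristic is ${\cal R}=\E M_k(2T)/\E M(T)$. For $d=1$ the unit of Ref.~\cite{YI1} is $\eta_{th}=2\pi\hbar/\sqrt{\E M(T)}$.

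{\it Models:}
We consider the maps
\begin{equation}\label{model}
U_t=B_2\,e^{-i[v(x,t)+n(x,t)]}\,B_1,\qquad W=B_1B_2,\qquad w(y)=\langle y|W|0\rangle ,
\end{equation}
under three assumptions.
\begin{itemize}
\item[(i)] $B_1,B_2$ are translation invariant unitaries with smooth symbols. The drift $\sum_y y|w(y)|^2$ vanishes, and the differences of points in the support of $w$ generate $\Z^d$.
\item[(ii)] The potential $v$, taken modulo $2\pi$, is stationary and ergodic under the space-time shifts $\Z^{d+1}$.
\item[(iii)] The phases $n(y,t)$ are independent, identically distributed and independent of $v$, with $|\E e^{2in}|<1$.
\end{itemize}
Condition (iii) holds for any noise with a density, however weak. It implies $\gamma:=|\E e^{in}|^2<1$. Condition (i) holds if $W$ has the symbol $e^{-iK\cos\theta}$ with $K\neq0$.

The Haken map is the case $v=0$. The perturbed Anderson map with dephasing has $v(y,t)=v_y[1+\sum_j\epsilon_j\cos(\omega_jt+\theta_j)]$, with independent identically distributed $v_y$ and with $\theta$ uniform on its orbit closure.

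For the standard map with dephasing, $x$ is the momentum in units of $\hbar$, $W$ is the kick, and $v=\hbar x^2/2$. If $\hbar/2\pi$ is rational, as in Ref.~\cite{YI1}, this potential is periodic and a uniformly random translate satisfies (ii). There are finitely many translates, so limits in probability hold for each of them. If $\hbar/2\pi$ is irrational, we add $\beta x+\beta'$ with independent uniform angles $\beta,\beta'$.

The stochastic standard map with noise $\pm1$ and dephasing is also included. Conjugation by $(-1)^x$ reverses the sign of its kick, and these factors can be put into $v$, the parity of the origin being chosen at random.

{\it Result:}
Define
\begin{equation}\label{F}
F(z)=2\left[1-\frac{1-e^{-z}}{z}\right],\qquad F(0)=0,\quad F(\infty)=2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Assume {\rm (i)--(iii)}. There is a positive definite diffusion matrix $D$, with $\E M(T)/T\to\trD$, for which the following holds. Let $T\to\infty$ and $k\to0$, with $\tau/T\to s\in[0,1]$ and $T\,k\cdot Dk\to z\in[0,\infty]$.

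{\rm (a)} The averaged MSD satisfies
\begin{equation}\label{msd}
\frac{\E M_k(T+\tau)}{T\,\trD}\longrightarrow 1-s+sF(sz),
\end{equation}
where the last term is zero for $s=0$. In particular ${\cal R}\to F(z)$.

{\rm (b)} If $z<\infty$, then {\rm (\ref{msd})} also holds without the sample average, in probability. The distribution of $x/\sqrt T$ in the state {\rm (\ref{state})} converges weakly, in probability, to the mixture of centered Gaussians with covariance
\begin{equation}\label{mix}
[\,1-s+2\max(s-\Theta,0)\,]\,D,\qquad {\rm Prob}(\Theta>\sigma)=e^{-z\sigma}.
\end{equation}
The fidelity $|\langle0|a_k(T)|0\rangle|^2$ converges in probability to $e^{-z}$.}\medskip

For $d=1$ we have $z=\lim(2\pi\eta/\eta_{th})^2$, so the curve has no free parameter. It starts as ${\cal R}\simeq z$, equals $1.95$ at $\eta=\eta_{th}$, and approaches $2$ as $2-2/z$. Deviations from the common curve were reported for weak noise in Ref.~\cite{YI2}. For the maps (\ref{model}), any such deviation must disappear as $T\to\infty$.

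Equation (\ref{mix}) describes a packet that retraces its past until an exponentially distributed time and then diffuses afresh. With $\mu=k\cdot Dk$, Eq.~(\ref{msd}) says that the perturbation raises the MSD by $(\trD)\,\tau F(\mu\tau)$ to leading order. This does not depend on $T$, which proves the stationarity hypothesis of Ref.~\cite{YI1} for these maps. The recovered diffusion lags behind the forward one by $2/\mu\propto\eta^{-2}$, whereas the classical delay is logarithmic in $\eta$.

Universality persists when the motion is reversed and perturbed several times. The characteristic function of the final position is then a correlator $\langle0|a(\alpha)|0\rangle$, where
\[
\alpha=((k_1,t_1),\dots,(k_N,t_N)),\qquad a(\alpha)=a_{k_1}(t_1)\cdots a_{k_N}(t_N),\qquad t_j\ge0 .
\]
We call $\alpha$ a word and its entries letters. Let $\alpha^u$ be the word with times $\min(t_j,u)$, and call letter $j$ active at $u$ if $t_j\ge u$. Two active letters $j<l$ define two shorter words:
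\begin{itemize}
\item $\alpha^{\rm in}_{jl}$ consists of the letters $(k_r,\,u-\min(t_r,u))$ with $j<r<l$.
\item $\alpha^{\rm out}_{jl}$ is $\alpha^u$ with the letters $j,\dots,l$ replaced by the single letter $(k_j+\dots+k_l,\,u)$.
\end{itemize}
Put $c_{jl}=k_j\cdot Dk_l$. Define $m$ by $m(\emptyset)=m(\alpha^0)=1$ and
\begin{equation}\label{rec}
\frac{d}{du}m(\alpha^u)=-\frac12\sum_jc_{jj}\,m(\alpha^u)-\sum_{j<l}c_{jl}\,m(\alpha^{\rm in}_{jl})\,m(\alpha^{\rm out}_{jl}),
\end{equation}
with sums over active letters. By induction on $N$, this determines a real continuous function $m$, which is invariant under $k\to k/\sqrt T$, $t\to Tt$. The recursion has the form of the free It\^o rule \cite{BS,bernard}. Here it will be derived from the map itself.

\medskip\noindent{\bf Theorem 2.} {\it Assume {\rm (i)--(iii)}, and fix $N$ and $C$. Then $\E\,|\langle0|a(\alpha)|0\rangle-m(\alpha)|\to0$ as $T\to\infty$, uniformly over words of length $N$ with $|k_j|\le C/\sqrt T$ and integer times $t_j\le CT$.}\medskip

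The proofs use two lemmas. The first writes the displacement as a martingale, and the second shows that a single sample of the wave function spreads. We begin with notation.

Let ${\cal F}_t$ be generated by the whole field $v$ and the noise up to time $t$, and let $\E_t$ be the conditional expectation. Call a bounded random operator {\it covariant} if translating $(v,n)$ by $y$ translates its kernel by $y$, up to a factor $e^{ik\cdot y}$ with $k$ fixed. Call it {\it neutral} if $k=0$. Put $\varphi(A)=\E\langle0|A|0\rangle$ and $\|A\|_2^2=\varphi(A^*A)$, summing over components for vectors. Stationarity shows that $\varphi$ is cyclic on neutral products, and that
\begin{equation}\label{norms}
\|A^*\|_2=\|A\|_2,\qquad \|A_1AA_2\|_2\le\|A_1\|\,\|A\|_2\,\|A_2\|,\qquad \E|\langle y|A_1A_2|0\rangle|\le\|A_1\|_2\|A_2\|_2 .
\end{equation}
We pass to completions in $\|\cdot\|_2$ without comment. Time translates of an operator $f$ are written $f_t$.

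An {\it increment} is a stationary sequence $\zeta_t$ of self-adjoint neutral operators such that $\zeta_t$ depends only on $v$ and $n(\cdot,t)$, and $\E_{t-1}\zeta_t=0$. The operators $\zeta(t)=V_{t-1}^*\zeta_tV_{t-1}$ are then martingale differences.

An increment is {\it local} if, for some $R$, its entries $\zeta_t(y,y')$ are uniformly bounded, vanish for $|y-y'|>R$, and involve the noise only within distance $R$ of $y$. Every increment is a $\|\cdot\|_2$-limit of local ones. Indeed, we can discard the far entries, approximate the others by bounded functions of $v$ and finitely many phases, center them, and take the self-adjoint part.

Given $v$, distant entries of a local increment are independent and centered. Hence, for ${\cal F}_{t-1}$-measurable $\phi,\psi,Y$,
\begin{equation}\label{local}
\E_{t-1}|\langle\phi|\zeta_t|\psi\rangle|^2\le C_\zeta\|\phi\|^2\|\psi\|_\infty^2,\qquad
\E_{t-1}\,\zeta_tY\zeta_t=\E_{t-1}\,\zeta_tY^\flat\zeta_t ,
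\end{equation}
where $Y^\flat$ keeps only the entries within distance $3R$ of the diagonal.

\medskip\noindent{\bf Lemma 1.} {\it There is a vector of increments $\xi$ such that
\begin{equation}\label{mart}
\Big\|x(t)-x-\sum_{u=1}^t\xi(u)\Big\|_2=o(\sqrt t).
\end{equation}
The matrix $D_{ab}=\varphi(\xi^a\xi^b)$ obeys $\frac{1-\gamma}{1+\gamma}D_0\le D\le\frac{1+\gamma}{1-\gamma}D_0$, where $D_0=\sum_y yy^{\sf T}|w(y)|^2$. Moreover, for neutral $f$ depending only on $v$,
\begin{equation}\label{erg}
\Big\|\frac1L\sum_{t=0}^{L-1}V_t^*f_tV_t-\varphi(f)\Big\|_2\to0\qquad(L\to\infty).
\end{equation}}

\noindent{\bf Lemma 2.} {\it As $L\to\infty$, $L^{-1}\sum_{t<L}\E\|V_tA|0\rangle\|_\infty^2\to0$, uniformly over ${\cal F}_0$-measurable covariant unitaries $A$.}\medskip

In both lemmas we may take $B_1=W$ and $B_2=1$. This replacement conjugates $V_t$ by $B_2$. That conjugation changes $x$ by a bounded operator, and $B_2$ is bounded on $\ell^\infty$.

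{\it Proof of Lemma 1.} We use the resolvent method of Kipnis and Varadhan \cite{KV}. Let ${\cal K}$ be the Hilbert space of neutral operators depending only on $v$, and define ${\cal P}f=\E_0\,U_1^*f_1U_1$. Split $f=f_{\rm d}+f_{\rm o}$ into its diagonal and off-diagonal parts. The noise average multiplies $f_{\rm o}$ by $\gamma$, so
\[
{\cal P}f={\cal W}(f_{\rm d}+\gamma f_{\rm o}),\qquad
{\cal W}=\begin{pmatrix}{\cal A}&{\cal B}\\ {\cal C}&{\cal E}\end{pmatrix}.
\]
Here ${\cal W}$ is the noiseless step, which is unitary on ${\cal K}$. The block ${\cal A}$ acts between diagonal operators. It is the average of the space-time shifts by $(y,1)$ with weights $|w(y)|^2$, so it is normal.

Put $\Delta=(1-{\cal A}^*{\cal A})^{1/2}$. Unitarity gives ${\cal BB}^*={\cal C}^*{\cal C}=\Delta^2$. Hence ${\cal B}=\Delta{\cal B}'$ and ${\cal C}={\cal C}'\Delta$ with contractions ${\cal B}',{\cal C}'$.

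The velocity $J=W^*xW-x$ is off-diagonal by (i), and $x(t)-x=\sum_{u<t}V_u^*JV_u$. For $0<\lambda<1$, the solution of $(1-\lambda{\cal P})\chi=J$ is given by
\[
\chi_{\rm d}=\lambda\gamma(1-\lambda{\cal A})^{-1}\Delta{\cal B}'\chi_{\rm o},\qquad
(1-\lambda\gamma{\cal S}_\lambda)\chi_{\rm o}=J,\qquad
{\cal S}_\lambda={\cal E}+\lambda{\cal C}'\Delta^2(1-\lambda{\cal A})^{-1}{\cal B}' .
\]
The operator ${\cal S}_\lambda$ is a characteristic function in the sense of Ref.~\cite{NF}. It is a contraction, because ${\cal W}$ maps $(\lambda f,g)$ to $(f,{\cal S}_\lambda g)$ when $f=(1-\lambda{\cal A})^{-1}{\cal B}g$.

On the disc $|\sigma|\le1$ the functions
\[
\frac{1-|\sigma|^2}{1-\lambda\sigma},\qquad \frac{(1-\lambda)(1-|\sigma|^2)}{|1-\lambda\sigma|^2}
\]
are bounded by $2$. As $\lambda\to1$ both converge pointwise, the second to zero. By the spectral theorem, ${\cal S}_\lambda$ converges strongly to a contraction ${\cal S}_1$. Since $\gamma<1$, the Neumann series and the second function give
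\begin{equation}\label{corr}
\chi_{\rm o}\to g:=(1-\gamma{\cal S}_1)^{-1}J,\qquad (1-\lambda)\|\chi\|_2^2\to0 .
\end{equation}

For any $f\in{\cal K}$, telescoping gives
\begin{equation}\label{tel}
\sum_{u=0}^{t-1}V_u^*(f-{\cal P}f)_uV_u=f-V_t^*f_tV_t+\sum_{u=1}^t(1-\E_{u-1})V_u^*f_uV_u .
\end{equation}
The martingale differences on the right involve only $f_{\rm o}$, and have norm $\sqrt{1-\gamma^2}\,\|f_{\rm o}\|_2$. Take $f=\chi$ and $\lambda=1-1/t$, and use $J=\chi-{\cal P}\chi+(1-\lambda){\cal P}\chi$. The terms outside the martingale have total norm at most $3\|\chi\|_2=o(\sqrt t)$. Thus (\ref{corr}) proves (\ref{mart}) with $\xi_u=(1-\E_{u-1})U_u^*g_uU_u$.

For a vector $e$ we have $e\cdot De=(1-\gamma^2)\|e\cdot g\|_2^2$ and $\|e\cdot J\|_2^2=e\cdot D_0e$. The bounds on $D$ follow from the formula for $g$.

Finally, suppose ${\cal P}f=f$. Comparing norms gives $f_{\rm o}=0$, and then ${\cal A}f=f$. So $f$ is invariant under each shift $(y,1)$ with $w(y)\ne0$. These shifts generate $\Z^{d+1}$, and $f$ is constant by (ii). Since ${\cal P}$ is a contraction, the constants and the range of $1-{\cal P}$ span a dense subspace. On that range the sum (\ref{tel}) is $O(\sqrt t)$, which proves (\ref{erg}). $\square$

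{\it Proof of Lemma 2.} Consider two bosons in the same fields. Their basis states $|c\rangle$ are labelled by unordered pairs $c=\{y,y'\}$. For two-particle operators $G$ that are neutral under joint translations, put $\|G\|_2^2=\E\sum_y\|G|0,y\rangle\|^2$. As in (\ref{norms}), this norm is invariant under conjugation by $A\otimes A$.

Let ${\cal P}_2$ be defined like ${\cal P}$, with $U_1\otimes U_1$ in place of $U_1$. It is a contraction. The operator $\Pi=\sum_y|y,y\rangle\langle y,y|$ has $\|\Pi\|_2=1$, and
\[
\frac1L\sum_{t<L}\E\|V_tA|0\rangle\|_{\ell^4}^4
=\E\,\langle0,0|(A\otimes A)^*\Big(\frac1L\sum_{t<L}{\cal P}_2^t\Pi\Big)(A\otimes A)|0,0\rangle
\le\Big\|\frac1L\sum_{t<L}{\cal P}_2^t\Pi\Big\|_2 .
\]
By the mean ergodic theorem, it suffices to show that ${\cal P}_2G=G$ implies $G=0$.

If $c\ne c'$, the two occupation numbers of some site differ by $1$ or $2$. By (iii), the noise average then multiplies the entry $(c,c')$ by a number of modulus less than one. A fixed vector $G$ is therefore diagonal, and satisfies $(W\otimes W)G=G_1(W\otimes W)$. This means that $G_1(c')=G(c)$ whenever $\langle c'|W\otimes W|c\rangle\neq0$.

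For $c=\{y_1,y_2\}$ and $c'=\{y,y'\}$, that matrix element is a nonzero multiple of
\[
\Psi(y,y')=w(y-y_1)\,w(y'-y_2)+w(y-y_2)\,w(y'-y_1).
\]
The translates $w(\cdot-y_1)$ and $w(\cdot-y_2)$ are orthogonal or equal. Hence the functions $\Psi(y,\cdot)$ span the same space as these translates.

The support of $w$ is infinite, because a trigonometric polynomial of modulus one is a monomial, which (i) excludes. So for some $y$ there are infinitely many $y'$ with $\Psi(y,y')\ne0$. But $\sum_{y'}|G_1(\{y,y'\})|^2$ is almost surely finite for every $y$. Hence $G(c)=0$. $\square$

We shall also use the {\it reversed map} based at a time $t$, whose steps are $U_t^*,U_{t-1}^*,\dots$. It is again of the form (\ref{model}) and satisfies (i)--(iii). Its quantities carry a check, so that $\check x(u)=V_t\,x(t-u)V_t^*$. Its displacements are unitarily conjugate to forward displacements with the sign changed, so it has the same matrix $D$.

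{\it Proof of Theorem 2.} Put $K=\sum_jk_j$. We prove the stronger statement
\begin{equation}\label{strong}
\E\,\big|\langle y|A\,[a(\alpha)-m(\alpha)e^{iK\cdot x}]\,A'|0\rangle\big|\to0 ,
\end{equation}
uniformly also in $y$ and in ${\cal F}_0$-measurable covariant unitaries $A,A'$. The proof is by induction on $N$, for all maps (\ref{model}) and all $C$ at once. The empty word is trivial. Put $Z(t)=\langle y|A\,a(\alpha^t)A'|0\rangle$.

{\it Step 1: expansion.} Choose local increments $\xi^T$ with $\|\xi^T-\xi\|_2\to0$ and $\|\xi^T\|\le T^{1/8}$. Define
\[
b_k(t)=\exp\Big\{ik\cdot\Big[x+\sum_{u\le t}\xi^T(u)\Big]\Big\}.
\]
Duhamel's formula, (\ref{norms}) and (\ref{mart}) give $\|b_k(t)-a_k(t)\|_2\to0$, uniformly in the allowed $k$ and $t$. The Dyson expansion gives, in operator norm,
\[
b_k(u)=b_k(u-1)\Big[1+i\int_0^1h_r\,dr-\int_0^1\!\!\int_0^rh_rh_{r'}\,dr'dr+O(T^{-9/8})\Big],
\]
where $h_r=b_{rk}(u-1)^*\,k\cdot\xi^T(u)\,b_{rk}(u-1)$. Note that $\E_{u-1}h_r=0$.

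Fix a local increment $\zeta$ with $\|\zeta-\xi\|_2\le\epsilon$. It has finite range, so $\zeta(u)$ commutes with $a_{rk}(u-1)$ up to $O(T^{-1/2})$. It is bounded, so it commutes with $b_{rk}(u-1)$ up to $o(1)$ in $\|\cdot\|_2$. Consequently
\begin{equation}\label{h}
\|h_r-k\cdot\zeta(u)\|_2\le[O(\epsilon)+o(1)]\,T^{-1/2},
\end{equation}
where the constant in $O(\epsilon)$ does not depend on $\zeta$.

Replace $a$ by $b$ in $Z(t)$, write the result as a telescoping sum over $u\le t$, and expand each step to second order. Then replace each $h_r$ using (\ref{h}), and afterwards restore $a$ for $b$. The errors in the first-order terms are martingale differences, so they add in square. The errors in the second-order terms are bounded one by one using (\ref{norms}). Up to an error of mean modulus $O(\epsilon)+o(1)$, we obtain
\begin{equation}\label{ito}
Z(t)-Z(0)=\sum_{u\le t}\Big[\,i\sum_jX_j(u)-\frac12\sum_jX_{jj}(u)-\sum_{j<l}X_{jl}(u)\Big].
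\end{equation}
Here $X_j(u)$ is $Z(u-1)$ with $k_j\cdot\zeta(u)$ inserted after the $j$th factor, and $X_{jl}(u)$ has two such insertions. The inner sums run over letters active at $u$.

{\it Step 2: first-order terms.} We have $X_j(u)=\langle\phi_u|k_j\cdot\zeta_u|\psi_u\rangle$ with ${\cal F}_{u-1}$-measurable unit vectors. Explicitly $\psi_u=V_{u-1}Q_{u-1}|0\rangle$, where $Q_{u-1}$ is the product of the operators to the right of the insertion. By (\ref{local}),
\[
\E\Big|\sum_uX_j(u)\Big|^2\le O(T^{-1})\sum_u\E\|\psi_u\|_\infty^2 .
\]
Cut time into blocks of a fixed length $L$. Since $[x,U_t]$ is bounded, $\|a_k(t+1)-a_k(t)\|=O(|k|)$. We may therefore freeze $Q$ at the start $u_0$ of each block, with error $O(L/\sqrt T)$. Apply Lemma 2, shifted to time $u_0$, to the unitary $V_{u_0}Q_{u_0}$. Letting $T\to\infty$ and then $L\to\infty$ shows that the first-order sum vanishes.

{\it Step 3: second-order terms.} Each $X_{jl}(u)$ is $O(1/T)$. Replacing it by its conditional expectation $\E_{u-1}X_{jl}(u)$ therefore changes the sum by $O(T^{-1/2})$ in root mean square.

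For $j<l$, the two insertions and the factors between them form the operator
\[
V_{u-1}^*\,(k_j\cdot\zeta_u)\,Y\,(k_l\cdot\zeta_u)\,V_{u-1},\qquad Y=\check a(\alpha^{\rm in}_{jl})\,e^{ik_l\cdot x}.
\]
The inner word is taken at time $u-1$, and the check refers to the reversed map based at $u-1$. By (\ref{local}), the conditional expectation involves only $Y^\flat$. The induction hypothesis for the reversed map gives
\[
\big\|Y^\flat-m(\alpha^{\rm in}_{jl})\,e^{i(k_{j+1}+\dots+k_l)\cdot x}\big\|_2\to0 .
\]
We have used that finitely many entries occur, and that convergence in mean implies convergence in mean square for bounded variables.

The exponential commutes with $\zeta_u$ up to $o(1)$. What remains is $m(\alpha^{\rm in}_{jl})$ times the matrix element of the outer word, with the single insertion
\[
V_{u-1}^*\,\E_{u-1}[(k_j\cdot\zeta_u)(k_l\cdot\zeta_u)]\,V_{u-1}.
\]
Freeze all other factors in blocks of length $L$, as before. The set of active letters changes in at most $N$ blocks, which are negligible. By (\ref{erg}), the insertion may then be replaced by its value under $\varphi$, which is $c_{jl}+O(\epsilon/T)$.

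By the induction hypothesis, the matrix element of the outer word is $m(\alpha^{\rm out}_{jl})Z(0)+o(1)$. The same averaging replaces $X_{jj}(u)$ by $c_{jj}Z(u-1)$.

{\it Step 4.} Letting $\epsilon\to0$, we have shown that
\[
Z(t)=Z(0)-\sum_{u\le t}\Big[\frac12\sum_jc_{jj}Z(u-1)+Z(0)\sum_{j<l}c_{jl}\,m(\alpha^{\rm in}_{jl})\,m(\alpha^{\rm out}_{jl})\Big]+o(1)
\]
in mean, uniformly in $t$. By (\ref{rec}), $Z(0)m(\alpha^t)$ satisfies the same equation. The coefficients are $O(1/T)$, so Gronwall's inequality proves (\ref{strong}). $\square$

{\it Proof of Theorem 1.} Lemma 1 and $x|0\rangle=0$ give $\E M(T)/T\to\trD$. For one letter, (\ref{rec}) gives $m=e^{-\mu t/2}$ with $\mu=k\cdot Dk$. We first extend this to all times:
\begin{equation}\label{allt}
\sup_{t\ge0}\big\|a_k(t)^\flat-e^{-\mu t/2}e^{ik\cdot x}\big\|_2\to0\qquad(k\to0).
\end{equation}
For $t\le C|k|^{-2}$ this is (\ref{strong}). For larger $t$, move the time origin to $t_0=t-\lfloor C|k|^{-2}\rfloor$ and apply (\ref{strong}) with $A=V_{t_0}^*$ and $A'=V_{t_0}$. Every entry of $a_k(t)$ then has mean modulus at most $e^{-cC}+o(1)$, where $c>0$ depends only on $D$. Letting $C\to\infty$ gives (\ref{allt}).

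(a) We have $\E M_k(T+\tau)=\|a_k(T)^*x(T-\tau)a_k(T)-x\|_2^2$. Conjugating with $V_T$ and using the reversed map based at $T$,
\[
\E M_k(T+\tau)=\big\|e^{-ik\cdot x}[\check x(\tau)-x]e^{ik\cdot x}-[\check x(T)-x]\big\|_2^2 .
\]
Insert (\ref{mart}) for the reversed map. Terms from different steps are orthogonal, so
\begin{equation}\label{sum}
\E M_k(T+\tau)=(T-\tau)\,\trD+\sum_{u=1}^\tau\big\|[\check\xi_u,Y_u]\big\|_2^2+o(T),\qquad Y_u=\check V_{u-1}e^{ik\cdot x}\check V_{u-1}^* .
\end{equation}
The unitary $Y_u$ has the law of $a_k(u-1)$. It does not involve the noise of the $u$th reversed step.

Approximate a component of $\check\xi_u$ by a local $\zeta$, and write $Y=Y_u$. Then $\|[\zeta,Y]\|_2^2=2\varphi(\zeta^2)-2\,{\rm Re}\,\varphi(Y^*\zeta Y\zeta)$. By (\ref{local}) and (\ref{allt}), the factor $Y$ in the last term can be replaced by $e^{-\mu(u-1)/2}e^{ik\cdot x}$. The operator $\zeta e^{ik\cdot x}\zeta$ has finite range, so (\ref{allt}) applies to $Y^*$ as well. Thus
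\[
\varphi(Y^*\zeta Y\zeta)=e^{-\mu(u-1)}\varphi(\zeta^2)+o(1)
\]
uniformly in $u$. Removing the approximation, the $u$th term of (\ref{sum}) is $2\,\trD\,[1-e^{-\mu(u-1)}]+o(1)$. Summing over $u$ gives (\ref{msd}).

(b) Put $t=T-\tau$, and let $p=O(T^{-1/2})$ and $\nu=p\cdot Dp$. The characteristic function of $x$ in the state (\ref{state}) is the correlator of $\alpha=((-k,T),(p,t),(k,T))$. Write $f(u)=m(\alpha^u)$.

Since $a(\alpha^t)=a_p(t)$, Theorem 2 gives $f(t)=e^{-\nu t/2}$. For $u>t$ only the first and last letters are active. The inner word is $(p,u-t)$ and the outer word is $(p,u)$. Hence
\[
f'(u)=-\mu f(u)+\mu\,e^{-\nu(u-t)/2}e^{-\nu u/2},
\]
and so
\[
f(T)=e^{-\nu t/2}\Big[e^{-\mu\tau}+\int_0^\tau\mu e^{-\mu\sigma}e^{-\nu(\tau-\sigma)}d\sigma\Big].
\]
After rescaling, this is the characteristic function of the mixture (\ref{mix}). Convergence in mean at each rescaled $p$ gives convergence for test functions with an integrable Fourier transform, and hence weak convergence in probability. The fidelity follows from the one-letter case.

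The second moment of the mixture is $[1-s+sF(sz)]\,\trD$, which agrees with (a). Split $|x|^2/T$ into $\min(|x|^2/T,\Lambda)$ and a nonnegative remainder. The quantum expectation of the first part converges in mean. By (a), the sample average of the remainder converges to the corresponding tail of the mixture, which is small for large $\Lambda$. So the MSD itself converges in mean. $\square$

The curve $F$ is smooth, but Theorem 2 also reveals a sharp threshold. Let $m_N(z)$ be the limit of $\langle0|[e^{-ik\cdot x}a_k(T)]^N|0\rangle$, the $N$th moment of the echo operator. In the corresponding word there are $N-r$ pairs of active letters that are $r$ periods apart. Their inner word gives $\overline{m_r}=m_r$, and their outer word gives $m_{N-r}$. After symmetrizing in $r$, Eq.~(\ref{rec}) becomes
\[
\frac{dm_N}{dz}=-\frac N2\Big(m_N+\sum_{r=1}^{N-1}m_rm_{N-r}\Big),\qquad m_N(0)=1 .
\]
Biane \cite{biane} showed that these are the moments of free unitary Brownian motion at time $z$. He also showed that its law is supported on a proper arc for $z<4$, and on the whole circle for $z\ge4$. The spectral measure of the echo operator in the state $|0\rangle$ therefore converges to this law in probability. For $d=1$ the gap in the limiting measure closes at $\eta=\eta_{th}/\pi$.

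Finally, normal diffusion by itself does not imply Theorem 1. Let $U_t$ be translations by independent random vectors with law $|w(y)|^2$. The averaged position distribution is then identical, at all times, to that of (\ref{model}) with $B_2=1$ and uniform noise phases. Yet $x(T)-x$ is a number, so ${\cal R}=0$ for every $k$. The property that fails is Lemma 2.

A second example is the stochastic standard map of Ref.~\cite{YI1} at the resonance $\hbar=4\pi$, without dephasing. There $V_T=e^{-iS_T\sin q}$, where $q$ is the angle and $S_T$ is a centered random walk. Direct calculation gives $M(T)=S_T^2/2$ and $M_k(2T)=2S_T^2\sin^2(k/2)$. The averaged MSD is exactly linear, but ${\cal R}=4\sin^2(k/2)$ does not depend on $T$.

{\it In conclusion:}
For the maps (\ref{model}), the time-reversal characteristic is the explicit function (\ref{F}). The wavepacket during the reversed motion, and the outcome of any finite sequence of reversals, depend on the system only through the diffusion matrix. Two properties are responsible. The displacement is a martingale whose increments are nearly local in the noise, and the wave function of a single sample spreads over many sites.

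The proof gives no rate of convergence. It also needs noise that is independent from site to site. It therefore does not cover the noiseless standard and perturbed Anderson maps, or the stochastic standard map without dephasing. The collapse seen in Ref.~\cite{YI1} suggests that (\ref{F}) holds in their diffusive regimes as well, and proving this remains open.

\end{document}
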